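# Sharp step sizes for asynchronous coordinate descent when delays depend on the blocks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sun, Hannah and Yin proved that asynchronous block coordinate descent converges with step size of order $1/(L\tau)$ when the delays are bounded by $\tau$ and may depend on the blocks. For randomly drawn blocks we improve this to order $1/(L\sqrt{\tau+\tau^2/N})$, where $N$ is the number of blocks. We prove that this order is optimal once $\tau\gtrsim\log N$.

We also enlarge the range of delays for which Cheung, Cole and Tao proved linear speedup. For $s$-sparse problems it grows from order $\sqrt{N/s}$ to order $N/s$. For every positive definite quadratic, we determine the largest tolerable delay up to an absolute constant.

## 1. Setting

We minimize
$$F(x)=f(x)+h(x),\qquad h(x)=\sum_{i=1}^N h_i(x_i),$$
where the blocks $x_i$ lie in Euclidean spaces. The function $f$ has an $L$-Lipschitz gradient and may be nonconvex. Each $h_i$ is proper, closed and convex. Put $F^*=\inf F$ and assume $\delta:=F(x^0)-F^*<\infty$.

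**The algorithm.** Jobs $t=0,1,\dots$ act on a shared memory and are numbered in order of launch. Job $t$ does the following.

1. At launch, it draws a block $i=i_t$.
2. It reads a vector $\hat x^t$. Different blocks may be read at different moments.
3. It *commits*: it atomically replaces the current $x_i$ by $\operatorname{prox}_{\gamma h_i}(x_i-\gamma\nabla_i f(\hat x^t))$.

Let $x^t$ be the memory content when job $t$ is launched. We assume only the following, for an integer $\tau\ge1$.

* **(U)** The draw $i_t$ is uniform and independent of the history $\mathcal F_t$ preceding it. This history includes $x^t$ and $i_0,\dots,i_{t-1}$.
* **(D)** Job $t$ commits before job $t+\tau+1$ is launched.

Subject to (D), an adversary who sees all draws made so far may schedule every read and commit.

Condition (D) holds if each job overlaps at most $\tau$ others, as in [2]. If instead at most $\tau'$ commits occur during any job, as in [1], then (D) holds with $\tau=2\tau'$. Indeed, of the jobs launched during a given job, at most $\tau'$ commit before it. At most $\tau'$ commit after it, because the last of these is active during all the other commits.

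**Constants.** Let $R$ and the symmetric nonnegative matrix $M$ satisfy
$$\|\nabla_i f(x)-\nabla_i f(y)\|\le \min\Big\{R\|x-y\|,\ \sum_j M_{ij}\|x_j-y_j\|\Big\}.$$
One can always take $R=M_{ij}=L$. The best $R$ is usually called $L_{\rm res}$. Set
$$L_{\max}=\max_i M_{ii},\qquad \bar L=\max_i\Big(\sum_j M_{ij}^2\Big)^{1/2},\qquad \Lambda=\rho(M)\le\sqrt N\,\bar L,$$
where $\rho$ is the spectral radius.

**Progress measure.** For $x\in\operatorname{dom}F$, let $Q(x)=\sum_iQ_i(x)$, where
$$Q_i(x)=-\min_d\Big\{\langle\nabla_i f(x),d\rangle+\frac{\|d\|^2}{2\gamma}+h_i(x_i+d)-h_i(x_i)\Big\}.$$
Let $d_i(x)$ be the minimizer. Strong convexity in $d$ gives
$$Q_i(x)\ge\|d_i(x)\|^2/(2\gamma).\tag{1}$$
If $h=0$, then $Q=\frac\gamma2\|\nabla f\|^2$.

## 2. Previous results and new results

The best bounds I know that allow block-dependent delays are these.

* **Sun, Hannah and Yin [1].** For $h=0$, the method converges if $\gamma<2/((2\tau+1)L)$. Their random-block results also assume a conditional uniformity property of the draws in commit order.
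* **Cheung, Cole and Tao [2].** For convex composite problems, the sequential rate holds up to a constant factor ("linear speedup") if
$$\gamma L_{\max}\le1,\qquad \tau\le\frac{\sqrt N}{270}\min\Big\{1,\frac1{\gamma\bar L}\Big\}.\tag{2}$$
In [3] they show that (2) is tight on a particular family of dense quadratics.

More is known when delays are independent of the draws. Then $\gamma<2/(L_{\max}+2\tau R/\sqrt N)$ suffices for convex problems [4]. For positive definite linear systems with unit diagonal, delays of order $N/\max_i\sum_j|A_{ij}|$ are tolerable; see Avron, Druinsky and Gupta [5] and Carson and Ma [6]. Both papers note that their independence assumption need not hold in practice.

Let $\iota=0$ if $h=0$, and $\iota=1$ otherwise.

**Theorem 1 (convergence).** Assume (U), (D), $\gamma L_{\max}\le1$, and one of the following:

$$\textbf{(A)}\qquad \frac\tau N(\iota+\gamma\Lambda)\le\frac1{250}\quad\text{and}\quad\sqrt{\frac\tau N}\,(\iota+\gamma\bar L)\le\frac1{125};$$

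$$\textbf{(B)}\qquad h=0\quad\text{and}\quad\gamma R\sqrt{\tau+\tau^2/N}\le\frac1{125}.$$

Then the following hold.

(i) Without any convexity, $\sum_{m\ge0}\mathbb E\,Q(x^{2\tau m})\le 8N\delta/\tau$.

(ii) If $Q\ge\alpha(F-F^*)$ with $0<\alpha\le N/\tau$, then
$$\mathbb E F(x^t)-F^*\le3\delta\,e^{-\alpha t/(8N)}.$$
If $f$ and $F$ are convex with strong convexity moduli $\mu_f\ge0$ and $\mu_F>0$, this applies with $\alpha=\gamma\mu_F/(1+\gamma\mu_F-\gamma\mu_f)$.

(iii) Let $f$ be convex and $B\in[\delta,\infty]$. Suppose every $x\in\operatorname{dom}F$ with $F(x)-F^*\le B$ is within distance $D$ of a minimizer. Then there is an event $\Omega$ of probability at least $1-2\delta/B$ such that, for all $t\ge1$,
$$\mathbb E\big[\mathbf 1_\Omega\,(F(x^t)-F^*)\big]\le\frac{16}{t}\max\Big\{\frac{ND^2}{\gamma},\ 2\delta\max(N,\tau)\Big\}.$$

**Theorem 2 (condition (B) is optimal).** There is an absolute constant $C$ with the following property. Let $N\ge40$, $\tau\ge C\ln N$ and $\gamma L\sqrt{\tau+\tau^2/N}\ge C$. Then there are an $L$-smooth, $(L/3)$-strongly convex $f$ on $\mathbb R^N$ and a schedule satisfying (U) and (D) such that, with $h=0$ and $x^0=0$, $\mathbb Ef(x^t)\to\infty$ exponentially.

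**Theorem 3 (condition (A) is optimal for every quadratic).** Let $F(x)=\frac12x^\top Ax$ with $A\succ0$ and scalar blocks, and let $\gamma\le1/\max_iA_{ii}$. Put $\vartheta=\gamma\tau\rho(|A|)/N$, where $|A|=(|A_{ij}|)$.

* If $\vartheta\le125^{-2}$, every schedule gives $\mathbb EF(x^t)\le3F(x^0)e^{-\gamma\lambda_{\min}(A)t/(8N)}$.
* If $\vartheta>4$, then for almost every $x^0$ some schedule gives $\limsup_t\mathbb EF(x^t)=\infty$.

### What is new

1. Condition (B) increases the step size of [1] by a factor of order $\sqrt{\min(\tau,N)}$, with no assumption on the commit order. By Theorem 2, the order cannot be improved further.

2. Condition (A) contains (2), including its constants. Under (2), the two left sides in (A) are at most $270^{-2}+270^{-1}$ and $2/270$.

3. Condition (A) can be far weaker than (2). Suppose each row of $M$ has at most $s$ nonzero entries, each at most $L_{\max}$, and take $\gamma=1/L_{\max}$. Then (2) guarantees the range $\tau\le\sqrt{N/s}/270$, whereas (A) allows $\tau\le(\sqrt{N/s}/250)^2$.

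4. Since $\rho(|A|)\le\max_i\sum_j|A_{ij}|$, Theorem 3 attains the order of the shared-memory delay bounds in [5, 6] without independence. It also gives a converse for each individual matrix.

5. Independence cannot simply be dropped from [4], and $\bar L$ in (2) cannot be replaced by $L_{\rm res}$ or $L$. To see this, apply Theorem 2 with $\gamma=1/L$, $\tau=\lfloor\sqrt N/270\rfloor$ and $N$ large.

**Scope.** I treat random blocks and bounded delays, not the cyclic or unbounded-delay settings of [1]. The constants are not optimized, so (B) exceeds the step size of [1] numerically only for large $\tau$ and $N$. Part (iii) excludes an event of small probability, unless the domain is bounded and one takes $B=\infty$. In this respect it is weaker in form than the convex statements in [1, 2].

## 3. Proof of Theorem 1

Numbering jobs by launch follows Mania et al. [7], and charging delay errors to earlier progress follows [1, 2]. The new step is to expand the errors over chains of jobs. We bound that expansion by a sum over all possible chains, which removes the scheduler from the calculation.

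### 3.1 Epochs and chains

Epoch $m$ is $I_m=\{2\tau m,\dots,2\tau(m+1)-1\}$. Let $T_m$ be the launch time of its first job, and put $z^m=x^{2\tau m}$ and $\mathcal G_m=\mathcal F_{2\tau m}$. For $T$, $z$ and $\mathcal G$, the index $-1$ means $0$.

Let $J_m$ be the set of jobs that commit between $T_m$ and $T_{m+1}$. By (D), $J_m\subset I_{m-1}\cup I_m$, and $J_m$ contains the first $\tau$ jobs of $I_m$.

For $t\in I_m$, write $r\to t$ if $r$ commits after $T_{m-1}$ and before $t$ commits. By (D), this implies
$$-\tau\le t-r<5\tau,\qquad r\in I_{m-2}\cup\dots\cup I_{m+1}.\tag{3}$$
Given one end of an arrow, there are therefore at most $6\tau$ candidates for the other.

A *chain* is a sequence $t_0\to\dots\to t_k$ with $k\ge1$. Its jobs are distinct and appear in commit order. If $t_0\in I_\ell$ and $t_k\in J_m$, it has two further properties.

* **(C1)** All its jobs commit after $T_\ell$, so they lie in epochs $\ge\ell-1$. By (U), the draws in these epochs are i.i.d. uniform and independent of $\mathcal G_{\ell-1}$.
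* **(C2)** We have $0\le m-\ell\le2k+1$, since each arrow raises the epoch by at most two.

For $t\in I_m$, let $\mathcal B_t$ be the set of vectors each of whose blocks was held in memory at some moment from $T_{m-1}$ until just before $t$ commits. This set contains $\hat x^t$, $z^{m-1}$ and the memory just before the commit. It also contains $z^k$ if $t\in J_k$.

Let $b_t$ be the norm of the change made by job $t$, and define
$$a_t=\|d_{i_t}(z^{m-1})\|,\qquad e_t=\gamma\max_{x,y\in\mathcal B_t}\|\nabla_{i_t}f(x)-\nabla_{i_t}f(y)\|,\qquad v_{tj}=\sum_{r\to t,\ i_r=j}b_r.$$
Two vectors in $\mathcal B_t$ differ in block $j$ by at most $v_{tj}$. Hence
$$e_t\le\gamma\sum_jM_{i_tj}v_{tj},\qquad e_t^2\le\gamma^2R^2\sum_jv_{tj}^2.\tag{4}$$
The map $(x_i,g)\mapsto\operatorname{prox}_{\gamma h_i}(x_i-\gamma g)-x_i$ is $\gamma$-Lipschitz in $g$ and $\iota$-Lipschitz in $x_i$, because both $\operatorname{prox}$ and $\mathrm{Id}-\operatorname{prox}$ are nonexpansive. Therefore
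$$b_t\le a_t+e_t+\iota\,v_{t,i_t}.\tag{5}$$

### 3.2 The error estimate

Put $\eta=4/3$.

**Lemma 4.** Under (A) or (B), there are random variables $Y_{\ell m}\ge0$, for $0\le\ell\le m$, such that
$$\frac1\gamma\sum_{t\in J_m}e_t^2\le\sum_{\ell=0}^mY_{\ell m},\qquad 
\mathbb E\Big[\sum_{m\ge\ell}\eta^{m-\ell}Y_{\ell m}\,\Big|\,\mathcal G_{\ell-1}\Big]\le0.12\,\frac\tau N\,Q(z^{\ell-1}).$$

In both proofs, once $\ell$ is fixed we put $u_i=\|d_i(z^{\ell-1})\|$. Then $a_t=u_{i_t}$ for $t\in I_\ell$, and (1) gives
$$\frac{2\tau}N\|u\|^2\le4\gamma\,\frac\tau N\,Q(z^{\ell-1}).\tag{6}$$

**Proof under (A).** Let $w=\gamma M+\iota\,\mathrm{Id}$. By (4) and (5),
$$e_t\le\sum_{r\to t}w_{i_ri_t}b_r,\qquad b_t\le a_t+\sum_{r\to t}w_{i_ri_t}b_r.$$
Repeated substitution terminates, since finitely many jobs commit before $t$. For $t\in J_m$ it gives $e_t\le\sum_{\ell\le m}e_t^{(\ell)}$, where
$$e_t^{(\ell)}=\sum_{\substack{t_0\to\dots\to t_k=t\\ t_0\in I_\ell,\ k\ge1}}a_{t_0}\prod_{j=1}^kw_{i_{t_{j-1}}i_{t_j}}.$$
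Set
$$Y_{\ell m}=\frac4\gamma\,\eta^{m-\ell}\sum_{t\in J_m}\big(e_t^{(\ell)}\big)^2.$$
The first assertion follows from Cauchy–Schwarz and $\sum_{j\ge0}\eta^{-j}=4$.

Now fix $\ell$. Define $\tilde e_t$ like $e_t^{(\ell)}$, with $w$ replaced by $W=\eta^2w$. By (C2),
$$\sum_{m\ge\ell}\eta^{m-\ell}Y_{\ell m}\le\frac{4\eta^2}\gamma Z,\qquad Z=\sum_t\tilde e_t^{\,2}.\tag{7}$$

The quantity $Z$ is a sum over ordered pairs of chains that start in $I_\ell$ and end at the same job. Both chains follow commit order, so they visit their common jobs $c_0,\dots,c_p$ **in the same order**.

Record the *shape* of such a pair as follows:

* the numbers of arrows $k_0,k_0'\ge0$ from the two starting jobs to $c_0$;
* the numbers of arrows $k_j,k_j'\ge1$ from $c_{j-1}$ to $c_j$, for $1\le j\le p$.

If $p=0$, then $k_0,k_0'\ge1$. The pair involves
$$V=1+k_0+k_0'+\sum_{j=1}^p(k_j+k_j'-1)$$
distinct jobs.

Fix a shape. We sum over all labelings of its vertices by distinct jobs from epochs $\ge\ell-1$, with both starting jobs in $I_\ell$ and with (3) holding along every arrow. This deterministic family contains every pair of this shape that actually occurs. It has at most $2\tau(6\tau)^{V-1}$ members.

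By (C1), the weight of each labeling has conditional expectation
$$N^{-V}\sum_{n_0,\dots,n_p=1}^N(W^{k_0}u)_{n_0}(W^{k_0'}u)_{n_0}\prod_{j=1}^p(W^{k_j})_{n_{j-1}n_j}(W^{k_j'})_{n_{j-1}n_j}.$$
Let $\bar W$ be the largest Euclidean row norm of $W$, and let $\|W\|$ be its operator norm. For $k\ge1$, each row of $W^k$ has norm at most $\bar W\|W\|^{k-1}$. Sum over $n_p,n_{p-1},\dots,n_0$ in that order, using Cauchy–Schwarz each time. The shape then contributes at most
$$\frac{2\tau}N\|u\|^2\,\theta^{k_0+k_0'}\prod_{j=1}^p\beta\,\theta^{k_j+k_j'-2},\qquad \theta=\frac{6\tau\|W\|}N,\quad\beta=\frac{6\tau\bar W^2}N.$$

By (A), $\theta<0.043$ and $\beta<0.0013$, so $\beta':=\beta/(1-\theta)^2<0.00143$. Summing over shapes gives
$$\mathbb E[Z\mid\mathcal G_{\ell-1}]\le\frac{2\tau}N\|u\|^2\,\frac{\theta^2+\beta'/(1-\beta')}{(1-\theta)^2}\le0.004\cdot\frac{2\tau}N\|u\|^2.$$
Combine this with (6) and (7), and note that $16\eta^2\cdot0.004<0.12$. ∎

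**Proof under (B).** Let $n_r$ be the number of jobs in the epoch of $r$ that draw block $i_r$, counting $r$ itself. We first show that for a fixed set $S$ of $k$ jobs in epochs $\ge\ell-1$, and a fixed $s\in S$,
$$\mathbb E\Big[\prod_{r\in S}n_r\,\Big|\,\mathcal G_{\ell-1},i_s\Big]\le2^k(1+2\tau/N)^k.\tag{8}$$

The product counts the maps $\phi$ that send each $r\in S$ into its own epoch and satisfy $i_{\phi(r)}=i_r$. For any map $\phi$ into these epochs, consider the directed graph with arcs $(r,\phi(r))$. Its cycles, including loops, are disjoint and lie in $S$.

Delete one arc from each cycle by a fixed rule. This leaves a partial map $\phi'$ whose underlying graph is a forest. The equalities required by $\phi'$ have conditional probability $N^{-|\operatorname{dom}\phi'|}$.

We can recover $\phi$ from $\phi'$ and the set of heads of the deleted arcs, because following $\phi'$ from such a head ends at the corresponding tail. So each $\phi'$ arises from at most $2^k$ maps. Finally,
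$$\sum_{\phi'}N^{-|\operatorname{dom}\phi'|}\le(1+2\tau/N)^k,$$
which proves (8).

Now split $v_{tj}$ among the four epochs in (3). Cauchy–Schwarz, (4) and (5) give
$$e_t^2\le4\gamma^2R^2\sum_{r\to t}n_rb_r^2\le\sum_{r\to t}8\gamma^2R^2n_r\,(a_r^2+e_r^2).$$
Repeated substitution proves the first assertion with
$$Y_{\ell m}=\frac1\gamma\sum_{\substack{t_0\to\dots\to t_k,\ k\ge1\\ t_0\in I_\ell,\ t_k\in J_m}}a_{t_0}^2\prod_{j=0}^{k-1}8\gamma^2R^2n_{t_j}.$$

There are at most $2\tau(6\tau)^k$ sequences of $k+1$ distinct jobs that start in $I_\ell$, stay in epochs $\ge\ell-1$ and obey (3). Sum over all of them, using (C2) and (8):
$$\mathbb E\Big[\sum_{m\ge\ell}\eta^{m-\ell}Y_{\ell m}\,\Big|\,\mathcal G_{\ell-1}\Big]\le\frac\eta\gamma\cdot\frac{2\tau}N\|u\|^2\sum_{k\ge1}\zeta^k,\qquad\zeta=96\eta^2\gamma^2R^2\tau\Big(1+\frac{2\tau}N\Big).$$
By (B), $\zeta<0.022$. Apply (6) and note that $4\eta\zeta/(1-\zeta)<0.12$. ∎

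### 3.3 Descent between epochs

**Lemma 5.** A commit by job $t$ increases $F$ by at most $e_t^2/(2\gamma)$. Moreover, there are random variables $S_m\ge0$ such that
$$F(z^{m+1})+S_m\le F(z^m)+\frac3{2\gamma}\sum_{t\in J_m}e_t^2,\qquad \mathbb E[S_m\mid\mathcal G_m]\ge0.49\,\frac\tau N\,Q(z^m).$$

**Proof.** Let $t\in J_m$ change the memory from $x$ to $x^+$ by adding $\Delta$ to block $i=i_t$. Put $g=\nabla_if(x)$, $\hat g=\nabla_if(\hat x^t)$ and
$$\pi_g(d)=\langle g,d\rangle+\frac{\|d\|^2}{2\gamma}+h_i(x_i+d)-h_i(x_i).$$
The vector $\Delta$ minimizes the $(1/\gamma)$-strongly convex function $\pi_{\hat g}$. Since $\gamma L_{\max}\le1$, for every $d$ we have
$$F(x^+)-F(x)\le\pi_g(\Delta)\le\pi_g(d)-\frac{\|\Delta-d\|^2}{2\gamma}+\langle g-\hat g,\Delta-d\rangle\le\pi_g(d)+\frac{e_t^2}{2\gamma}.$$
Taking $d=0$ proves the first claim.

Suppose that $h=0$ or $x_i=z_i^m$, and take $d=d_i(z^m)$. Since $z^m\in\mathcal B_t$, (1) gives
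$$\pi_g(d)\le-Q_i(z^m)+e_t\|d\|/\gamma\le-\tfrac12Q_i(z^m)+e_t^2/\gamma.\tag{9}$$

If $h=0$, apply (9) to each of the first $\tau$ jobs of $I_m$. Otherwise, for each block drawn by one of these jobs, apply (9) to the first commit on that block after $T_m$. In the latter case (A) holds, so a given block is drawn with conditional probability $1-(1-1/N)^\tau\ge0.98\,\tau/N$.

Use $d=0$ for all other commits, and let $S_m$ be the sum of the terms $\frac12Q_i(z^m)$ so obtained. ∎

### 3.4 The rates

For (i) and (ii), take $B=\infty$. Let $\chi_m$ be the indicator that $F(z^j)-F^*\le B$ for all $j\le m$, with $\chi_{-1}=\chi_0=1$. Define
$$\delta_m=\mathbb E[\chi_m(F(z^m)-F^*)],\qquad q_m=\frac\tau N\mathbb E[\chi_mQ(z^m)],\qquad\xi_m=\mathbb E[(\chi_m-\chi_{m+1})(F(z^{m+1})-F^*)].$$
With $\bar Y_{\ell k}=\mathbb E[\chi_{\ell-1}Y_{\ell k}]$, also define
$$\mathcal E_m=\sum_{\ell\le m}\bar Y_{\ell m},\qquad H_m=\sum_{\ell\le m}\sum_{k\ge m}\eta^{k-m}\bar Y_{\ell k}\ \ge\ \mathcal E_m.$$
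Since $\chi_m$ is adapted and nonincreasing, Lemmas 4 and 5 give
$$\delta_{m+1}+\xi_m+0.49q_m\le\delta_m+\tfrac32\mathcal E_m,\tag{10}$$
$$H_{m+1}\le\tfrac34(H_m-\mathcal E_m)+0.12q_m,\qquad H_0\le0.12q_0.$$
All these quantities are finite, by induction. Thus $\Phi_m=\delta_m+2H_m$ satisfies
$$\Phi_{m+1}+\xi_m\le\Phi_m-\tfrac14(q_m+2H_m).\tag{11}$$
At $m=0$, (10) gives $0.31q_0\le\delta$, so $\Phi_0\le2\delta$. The first claim of Lemma 5 gives, for $t\in I_m$,
$$\mathbb E[\chi_m(F(x^t)-F^*)]\le\delta_m+\tfrac12\mathcal E_m\le\Phi_m.\tag{12}$$

**(i)** Summing (11) gives $\sum_m q_m\le8\delta$.

**(ii)** Here $q_m\ge(\alpha\tau/N)\delta_m$ and $\alpha\tau/N\le1$. Hence $\Phi_{m+1}\le(1-\frac{\alpha\tau}{4N})\Phi_m$. The bound follows from (12), $m>t/(2\tau)-1$ and $2e^{1/4}<3$.

In the strongly convex case, the stated $\alpha$ is at most $1$ because $\gamma\mu_f\le1$. Let $x^*$ be the minimizer. Inserting $d=\alpha(x^*-x)$ in the definition of $Q$ gives
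$$-Q(x)\le-\alpha(F(x)-F^*)+\frac\alpha2\Big[\alpha\Big(\frac1\gamma-\mu_f\Big)-(1-\alpha)\mu_F\Big]\|x-x^*\|^2,$$
and the bracket vanishes.

It remains to check $\alpha\le N/\tau$. If $h\ne0$, then $\tau\le N$. If $h=0$, then $\alpha\le\gamma\min(R,\Lambda)$, taking $\mu_F\ge\mu_f$ as we may, and (A) or (B) applies.

**(iii)** Let $\Omega$ be the event that $\chi_m=1$ for all $m$. By (11), $\sum_m\xi_m\le2\delta$, so $\Pr(\Omega^c)\le2\delta/B$.

For $\lambda\in[0,1]$, insert $d=\lambda(x^*-x)$ in the definition of $Q$, where $x^*$ is a nearest minimizer. On the level set, convexity gives
$$Q(x)\ge\lambda(F(x)-F^*)-\frac{\lambda^2D^2}{2\gamma}.$$
Put $\omega_0=\min(1,\tau/N)$ and $C_0=\max\{ND^2/(\gamma\tau),\,2\delta/\omega_0\}$. Taking $\lambda=\omega N/\tau$ yields
$$q_m+2H_m\ge\omega\Phi_m-\omega^2C_0/2\qquad(0\le\omega\le\omega_0).$$
With $\omega=\Phi_m/C_0$, (11) gives $\Phi_{m+1}\le\Phi_m-\Phi_m^2/(8C_0)$. Since $\Phi_0\le C_0$, we get
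$$\Phi_m\le\frac{8C_0}{m+8}\le\frac{16\tau C_0}t\qquad(t\in I_m,\ t\ge1).$$
Now apply (12). This proves Theorem 1. ∎

## 4. The lower bounds

Both constructions use rounds of $P=\lceil\tau/2\rceil$ jobs. Round $m$ has four stages:

1. Its $P$ jobs are launched.
2. They read some coordinates.
3. The jobs of round $m-1$ commit.
4. The jobs of round $m$ read the remaining coordinates.

Condition (D) holds because $2P-1\le\tau$.

Let $y^m$ be the memory after rounds $0,\dots,m-1$ have committed, with $y^{-1}=y^0=x^0$. A job of round $m$ can take each coordinate from either $y^{m-1}$ or $y^m$. The memory at its launch is $y^{m-1}$.

Let $\nu_i^m$ count the jobs of round $m$ that draw $i$. The vectors $\nu^m$ are independent and multinomial.

### 4.1 Proof of Theorem 3

Take $M=|A|$. Then
$$\bar L^2=\max_i(A^2)_{ii}\le\lambda_{\max}(A)L_{\max}\le\Lambda L_{\max}.$$
Hence $\gamma^2\bar L^2\tau/N\le\vartheta$, and $\vartheta\le125^{-2}$ implies (A). The first claim follows from Theorem 1(ii).

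For the second claim we adapt the sign-selection idea of Chazan and Miranker [8]. Let $\Delta^m=y^{m+1}-y^m$, and take absolute values entrywise.

Over the reads available in round $m\ge1$, the largest and smallest values of $(A\hat x)_i$ differ by $(|A||\Delta^{m-1}|)_i$. So some read has
$$|(A\hat x)_i|\ge\tfrac12(|A||\Delta^{m-1}|)_i.$$
Give this read to every job of the round that draws $i$. Since $\nu^m$ is independent of $\Delta^{m-1}$,
$$\mathbb E|\Delta^m|\ge\frac{\gamma P}{2N}\,|A|\,\mathbb E|\Delta^{m-1}|,\qquad\mathbb E|\Delta^0|=\frac{\gamma P}N|Ax^0|.$$
If $p\ge0$ is a Perron eigenvector of $|A|$, then
$$\langle p,\mathbb E|\Delta^m|\rangle\ge(\vartheta/4)^m\,\frac{\gamma P}N\,\langle p,|Ax^0|\rangle.$$
For $\vartheta>4$, this tends to infinity whenever $Ax^0$ has no zero entry. Thus $\mathbb E\|y^m\|$ is unbounded, and so is $\mathbb EF(y^m)$. ∎

### 4.2 Proof of Theorem 2

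A job that draws $i$ will encode $i$ in the pattern of recent updates that it sees. We construct a single convex function whose $i$th partial derivative is large on pattern $i$, for every $i$.

By scaling, assume $L=3$. Put
$$\sigma^2=P+\frac{P(P-1)}N,\qquad\epsilon=\frac1{400},\qquad K=\epsilon\gamma\sigma.$$
Since $\sigma^2\ge(\tau+\tau^2/N)/4$, a large enough $C$ ensures $K\ge2\cdot10^5$.

**Step 1: patterns.** Let $n=\lceil8\ln(3N)\rceil$, so that $n\le N$. Partition the coordinates into classes $G_1,\dots,G_n$ with $p_a:=|G_a|/N\ge1/(2n)$. The map
$$\Pi(x)=(\|x_{G_a}\|)_{a\le n}$$
is 1-Lipschitz and preserves norms. Write $\sqrt p$ for the unit vector $(\sqrt{p_a})_a$.

Choose words $c^0=0,c^1,\dots,c^N\in\{0,1\}^n$ at pairwise Hamming distance at least $n/4$, with $c^i_a=0$ when $i\in G_a$. The Gilbert–Varshamov greedy argument provides them. Indeed, by Hoeffding's inequality, each earlier word excludes at most a fraction $e^{-n/8}\le1/(3N)$ of the cube, while half of the cube meets the extra constraint.

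The vectors $u^i=(c_a^i\sqrt{p_a})_a$ have norm at most $1$ and pairwise distances at least $1/\sqrt8>1/3$. For $m\ge1$ and $1\le i\le N$, define
$$E_{m,i}=\{x:\|\Pi(x)-K^mu^i\|\le K^m/12\}.$$
Points of $E_{m,i}$ have norm between $K^m/4$ and $13K^m/12$.

Let $E$ be the union of these sets and $\{0\}$. If $x$ and $y$ belong to different pieces of $E$, and $r$ is the larger of their scales $K^m$, then
$$\|x-y\|\ge r/6.\tag{13}$$
At equal scales this follows from the separation of the $u^i$. Otherwise it follows from the norm bounds.

**Step 2: the function.** Put $g(x)=K^m\mathbf e_i$ on $E_{m,i}$, where $\mathbf e_i$ is the $i$th unit vector, and put $g(0)=0$. By (13), all $x,y\in E$ satisfy
$$\|g(x)-g(y)\|\le12\|x-y\|,\qquad|\langle g(x)-g(y),x\rangle|\le78\|x-y\|^2.$$
On $E$, define $\varphi(x)=\frac12\|x\|^2-\epsilon\langle g(x),x\rangle$ and $G(x)=x-\epsilon g(x)$. Then
$$\varphi(x)-\varphi(y)-\langle G(y),x-y\rangle=\tfrac12\|x-y\|^2-\epsilon\langle g(x)-g(y),x\rangle\ge\tfrac14\|G(x)-G(y)\|^2,\tag{14}$$
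because $\frac12-78\epsilon\ge\frac14(1+12\epsilon)^2$.

This is the smooth convex interpolation condition [9, 10]. We include the short extension argument. Set
$$\psi(v)=\sup_{y\in E}\Big\{\langle v,y\rangle-\varphi(y)+\tfrac14\|v-G(y)\|^2\Big\}.$$
This function is closed and $\frac12$-strongly convex. For $x\in E$ we have $\psi(v)\ge\langle v,x\rangle-\varphi(x)$, and by (14) equality holds at $v=G(x)$. So $\psi$ is proper and $x\in\partial\psi(G(x))$. Its conjugate $\psi^*$ is therefore convex and 2-smooth, with $\nabla\psi^*=G$ on $E$.

Define
$$f(x)=\psi^*(x)+\tfrac12\|x\|^2-\epsilon\sum_jx_j.$$
This function is 1-strongly convex and 3-smooth, and
$$\nabla_if(0)=-\epsilon,\qquad\nabla_if(x)=-\epsilon K^m+2x_i-\epsilon\quad\text{on }E_{m,i}.\tag{15}$$

**Step 3: most rounds are balanced.** Call round $m$ *good* if
$$\|\Pi(\nu^m)/\sigma-\sqrt p\|\le1/40.$$

Drop the index $m$, and let $\lambda_k=P(P-1)\cdots(P-k+1)/N^k$. Then
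$$\mathbb E\nu_j^2=\lambda_1+\lambda_2=\sigma^2/N,\qquad\mathbb E\nu_j^4=\lambda_1+7\lambda_2+6\lambda_3+\lambda_4.$$
Using $\lambda_3\le\lambda_1\lambda_2$ and $\lambda_4\le\lambda_2^2$, we get
$$\operatorname{Var}(\nu_j^2)\le(7+4P/N)\,\mathbb E\nu_j^2\le(8\sigma^2/P)\,\mathbb E\nu_j^2.$$
For $j\ne k$, the variables $\nu_j^2$ and $\nu_k^2$ have nonpositive covariance, since $\mathbb E[\nu_k^2\mid\nu_j]$ decreases in $\nu_j$.

Thus $X_a=\sum_{j\in G_a}\nu_j^2$ has mean $\sigma^2p_a$ and satisfies
$$\mathbb E\big(\sqrt{X_a}-\sigma\sqrt{p_a}\big)^2\le\frac{\operatorname{Var}X_a}{\mathbb EX_a}\le\frac{8\sigma^2}P.$$
Sum over $a$ and apply Markov's inequality. A round fails to be good with probability at most $12800\,n/P$, which is at most $1/2$ when $C$ is large.

**Step 4: the schedule.** Start at $x^0=0$. A job of round $m$ that draws $i$ reads class $a$ from $y^m$ if $c_a^i=1$, and from $y^{m-1}$ otherwise. Its reading pattern depends only on its own block.

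We claim that if rounds $0,\dots,m-1$ are good, then
$$\|\Pi(y^k)-K^k\sqrt p\|\le K^k/20\qquad(1\le k\le m).\tag{16}$$
For $m=1$ this holds because $y^1=\gamma\epsilon\nu^0=K\nu^0/\sigma$.

Assume (16). Then $\|y^k\|\le2K^k$ for $0\le k\le m$. A job of round $m$ that draws $i$ reads a vector $\hat x$ with
$$\|\Pi(\hat x)-K^mu^i\|\le K^m/20+2K^{m-1}\le K^m/12.$$
So $\hat x\in E_{m,i}$. The job reads its own coordinate from $y^{m-1}$, so (15) gives
$$|\nabla_if(\hat x)+\epsilon K^m|\le5K^{m-1}.$$
If round $m$ is good, then $\|\nu^m\|\le2\sigma$, and hence
$$\|y^{m+1}-K^{m+1}\nu^m/\sigma\|\le\|y^m\|+10\gamma\sigma K^{m-1}\le4002K^m\le K^{m+1}/40.$$
Together with the goodness of round $m$, this proves (16) for $m+1$.

The rounds are independent, so $\|y^m\|\ge0.95K^m$ with probability at least $(1-12800n/P)^m\ge2^{-m}$. Let $x^*$ be the minimizer of $f$. Strong convexity gives
$$\mathbb Ef(y^m)-f(x^*)\ge2^{-m-1}\big(0.95K^m-\|x^*\|\big)_+^2,$$
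which grows exponentially. Since $x^t=y^{m-1}$ for every job $t$ of round $m$, Theorem 2 follows. ∎

## References

1. T. Sun, R. Hannah, W. Yin. *Asynchronous coordinate descent under more realistic assumptions.* NIPS 2017. arXiv:1705.08494.
2. Y. K. Cheung, R. Cole, Y. Tao. *Fully asynchronous stochastic coordinate descent: a tight lower bound on the parallelism achieving linear speedup.* arXiv:1811.03254.
3. Y. K. Cheung, R. Cole, Y. Tao. *Parallel stochastic asynchronous coordinate descent: tight bounds on the possible parallelism.* arXiv:1811.05087.
4. C. Traoré, S. Salzo, S. Villa. *Convergence of an asynchronous block-coordinate forward-backward algorithm for convex composite optimization.* arXiv:2201.05498.
5. H. Avron, A. Druinsky, A. Gupta. *Revisiting asynchronous linear solvers: provable convergence rate through randomization.* arXiv:1304.6475.
6. E. Carson, Y. Ma. *Asynchronous Jacobi and randomized Gauss–Seidel methods in shared and distributed memory: a unified convergence-rate analysis.* arXiv:2609.15605.
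7. H. Mania, X. Pan, D. Papailiopoulos, B. Recht, K. Ramchandran, M. I. Jordan. *Perturbed iterate analysis for asynchronous stochastic optimization.* arXiv:1507.06970.
8. D. Chazan, W. Miranker. *Chaotic relaxation.* Linear Algebra Appl. 2 (1969).
9. A. Taylor, J. Hendrickx, F. Glineur. *Smooth strongly convex interpolation and exact worst-case performance of first-order methods.* Math. Program. 161 (2017).
10. D. Azagra, C. Mudarra. *An extension theorem for convex functions of class $C^{1,1}$ on Hilbert spaces.* J. Math. Anal. Appl. 446 (2017).
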